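\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Where $1/f$ noise ends: a sharp crossover law in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $1/f$ power spectrum has to flatten at low frequencies, and Diaz and Di Ventra proposed that it does so at the smallest relaxation frequency $\Omega_{min}$, whatever the system. Here we determine how far this holds for finite Markov jump processes, with or without detailed balance. Let $\tan\theta$ be the largest normalized asymmetry of the cross-correlations, which vanishes in equilibrium, and let $p=\pi/2\theta$. We prove that the crossover time is at most $8^{1/p}$ times the $\ell^p$ norm of the relaxation times. For every $p>1$ and every list of positive relaxation frequencies, we construct a process that reaches $4^{-1/p}$ times this norm. The slowest mode therefore fixes the crossover in equilibrium, whereas $n$ driven modes can lower it to the order of $\Omega_{min}n^{-1/p}$, and no further. We exhibit processes with $1/f^\alpha$ noise across this whole interval below $\Omega_{min}$. Finite observation times and arbitrary initial conditions are covered with explicit errors.
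\end{abstract}

\maketitle

A century has passed since Johnson recorded, in vacuum tubes, a noise whose power keeps growing as the frequency is lowered \cite{Johnson}. Spectra of the form $1/f^\alpha$ have since been found in conductors and in many other systems, and their oldest general explanation is a superposition of relaxation processes with widely spread rates \cite{Superposition,DuttaHorn}. For $\alpha\geq1$ such a spectrum cannot continue to zero frequency if the variance is finite.

Accounts of how it ends are of two kinds. In systems that age, the cutoff is set by the duration of the measurement \cite{Aging}. In systems that reach a steady state, it is set by the dynamics. For the latter, Diaz and Di Ventra \cite{Diaz} argued from a sum of independent exponential pulses that the crossover lies at the smallest relaxation frequency $\Omega_{min}$, that this is universal, and that the crossover can be used to measure $\Omega_{min}$.

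Independent pulses are a good picture in equilibrium, where the relaxation modes are orthogonal. Under driving they are not orthogonal, and later work has relied on other quantities. Dechant \cite{Dechant} bounded the power spectrum using the gap $\gamma$ of the \emph{symmetrized} generator, and suggested constraints on $1/f$ noise as a direction for further study. Time averages are known to be controlled by the smallest \emph{singular value} of the generator \cite{Chatterjee,Xu,Eberle}, which can lie far below $\Omega_{min}$ \cite{Xu,Mehta}. The general links that we know between these quantities and $\Omega_{min}$ are again of two kinds. Some lose at least a factor of the number of modes, however weak the driving \cite{Mehta,DaviesSimon}. The others bound the difference $\Omega_{min}-\gamma$ by quantities that involve the fast transitions \cite{Kahan,Kolchinsky}, and so lose their force when time scales are widely separated.

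Do the relaxation frequencies then locate the crossover of a driven system at all? Can $1/f$ noise persist below $\Omega_{min}$, and if so, for how many decades?

In this Letter we answer these questions for Markov jump processes with finitely many states. The crossover time $\tau_\times$ and the relaxation times $\tau_j$ obey
\begin{equation}\label{law}
\max_j\tau_j\;\leq\;\tau_\times\;\leq\;\Big(8\sum_j\tau_j^{\,p}\Big)^{1/p},\qquad p=\frac{\pi}{2\theta},
\end{equation}
where the angle $\theta$ measures the violation of detailed balance. In equilibrium $p=\infty$, and the prediction of Ref.~\cite{Diaz} follows. Under driving the upper bound is optimal, except for the value of the constant $8$, and that prediction can fail by any number of decades.

\emph{Power spectrum facts}.---
Consider an irreducible process on $n+1$ states, with rates $k_{xy}$ and stationary probabilities $\rho_x$. We use the inner product $(u,v)=\sum_x\rho_x\bar u(x)v(x)$ and its norm $\|\cdot\|$. The relaxation operator
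\begin{equation}
(Lu)(x)=\sum_yk_{xy}[u(x)-u(y)]
\end{equation}
is taken to act on the $n$-dimensional space of functions with zero mean. Its eigenvalues $\Omega_1,\dots,\Omega_n$, listed with multiplicity, are the relaxation frequencies. We set $\tau_j=1/|\Omega_j|$, $\Omega_{min}=\min_j\mathrm{Re}\,\Omega_j$, and $\|\tau\|_p=(\sum_j\tau_j^p)^{1/p}$.

Let $A(t)$ be a real, nonconstant function of the state, and let $a$ be that function minus its stationary mean. Its correlation function is $C(t)=(a,e^{-tL}a)$, and its power spectral density is
\begin{equation}\label{psd}
S(\omega)=\int_{-\infty}^\infty C(|t|)e^{-i\omega t}dt=2\,\mathrm{Re}\,(a,(L+i\omega)^{-1}a).
\end{equation}
For an operator $Z$ we write $\mathrm{Re}\,Z=(Z+Z^\dagger)/2$ and $\mathrm{Im}\,Z=(Z-Z^\dagger)/2i$. The operator $H=\mathrm{Re}\,L$ describes the equilibrium process that has the same $\rho$ and the same traffic on each transition. Its smallest eigenvalue is $\gamma>0$, so $\|e^{-tL}\|\leq e^{-\gamma t}$. If $u$ is either $(L+i\omega)^{-1}a$ or $(L^\dagger-i\omega)^{-1}a$, Eq.~\eqref{psd} gives
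\begin{equation}\label{energy}
S(\omega)=2(u,Hu)\geq2\gamma\|u\|^2 .
\end{equation}

\emph{Relaxation and driving}.---
Let $\theta\in[0,\pi/2)$ be an angle such that
\begin{equation}\label{sector}
|\mathrm{Im}\,(u,Lu)|\leq\tan\theta\;\mathrm{Re}\,(u,Lu)\quad\text{for all }u .
\end{equation}
This is the sector condition of probability theory \cite{KLO}. Such an angle always exists because $H>0$, and $\theta=0$ means detailed balance. Splitting $u$ into real and imaginary parts shows that the least value of $\tan\theta$ is the maximum of
\begin{equation}
\chi=\frac{|(u,Lv)-(v,Lu)|}{2\sqrt{(u,Lu)(v,Lv)}}
\end{equation}
over real $u$ and $v$. This is the normalized short-time asymmetry of the cross-correlation of two observables. Ohga, Ito, and Kolchinsky \cite{Ohga} proved that $\chi\leq\mathcal F/2\pi$. Here $\mathcal F$ is the largest cycle affinity, the logarithm of the ratio of the forward and backward rate products around a simple cycle. We may therefore always choose $\theta$ so that
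\begin{equation}\label{affinity}
\frac1p=\frac{2\theta}{\pi}\leq\frac2\pi\arctan\frac{\mathcal F}{2\pi}\leq\frac{\mathcal F}{\pi^2}.
\end{equation}

Condition \eqref{sector} says that $L=H^{1/2}(1+iB)H^{1/2}$, with $B$ Hermitian and $\|B\|\leq\tan\theta$. The inverse $G=L^{-1}$ obeys the same condition, since $(v,Gv)$ is the complex conjugate of $(u,Lu)$ for $u=Gv$. It thus has the same factorization with $Q=\mathrm{Re}\,G$ in place of $H$, which gives
\begin{equation}\label{GQ}
\|G\|\leq\sec\theta\,\|Q\|,\quad \|Gv\|^2\leq\sec^2\!\theta\,\|Q\|\,(v,Qv).
\end{equation}
Define $\tau_\times=\|G\|$, the relaxation time of Ref.~\cite{Chatterjee}. Since $(v,Qv)=(u,Hu)$ and $\|Q\|\leq\|G\|$, we obtain
\begin{equation}\label{gap}
1/\gamma\leq\tau_\times\sec^2\theta .
\end{equation}

\emph{$1/f$ noise}.---
We first ask what becomes of the superposition picture under driving. With $Y=\omega H^{-1}$ and $\tilde a=H^{-1/2}a$, the factorization of $L$ turns Eq.~\eqref{psd} into
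\begin{equation}
S(\omega)=2\,(\tilde a,[1+(Y+B)^2]^{-1}\tilde a).
\end{equation}
Let $\kappa=(\tan\theta+\sqrt{4+\tan^2\theta})/2$, which is the norm of the matrix $\left(\begin{smallmatrix}1&0\\ \tan\theta&1\end{smallmatrix}\right)$. For any $v$,
\begin{align*}
\|v\|^2+\|(Y+B)v\|^2&\leq\|v\|^2+(\|Yv\|+\tan\theta\,\|v\|)^2\\
&\leq\kappa^2(\|v\|^2+\|Yv\|^2),
\end{align*}
and the same holds with $Y$ and $Y+B$ exchanged. Inversion reverses the order of positive operators, so at every frequency
\begin{equation}\label{compare}
\kappa^{-2}\leq\frac{S(\omega)}{S_{eq}(\omega)}\leq\kappa^2,\qquad S_{eq}(\omega)=\sum_j\frac{2\gamma_j|a_j|^2}{\omega^2+\gamma_j^2}.
\end{equation}
Here $\gamma_j$ are the eigenvalues of $H$, and $a_j$ are the components of $a$ in its eigenbasis. At $\omega=0$ a comparison of this type is standard \cite{KLO}.

The function $S_{eq}$ is a sum of Lorentzians, as in Ref.~\cite{Diaz}, and it behaves as $1/\omega$ where the weights $\gamma_j|a_j|^2$ have a flat density. This mechanism therefore survives driving, up to the factor $\kappa^2$. The rates that enter it, however, are those of $H$. They are not the relaxation frequencies $\Omega_j$.

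\emph{Crossover to non-$1/f$ behavior}.---
We next check that $\tau_\times$ is the time at which the spectrum flattens. Since $C(t)$ is real, $S(\omega)=2(a,G(1+\omega^2G^2)^{-1}a)$. Hence
\begin{equation*}
S(0)-S(\omega)=2\omega^2\big(G^\dagger a,\,G(1+\omega^2G^2)^{-1}Ga\big).
\end{equation*}
By Eqs.~\eqref{energy} and \eqref{gap}, both $\|Ga\|^2$ and $\|G^\dagger a\|^2$ are at most $\frac12S(0)\tau_\times\sec^2\theta$. For every observable and every $\omega<1/\tau_\times$ we find
\begin{equation}\label{plateau}
\left|\frac{S(\omega)}{S(0)}-1\right|\leq\sec^2\theta\,\frac{(\omega\tau_\times)^2}{1-(\omega\tau_\times)^2}.
\end{equation}
For instance, all spectra are flat to one part in $24$ below $\omega=\cos\theta/(5\tau_\times)$.

Conversely, let $a$ be a real unit eigenvector of $Q$ for its largest eigenvalue. Then $S(0)\geq2\tau_\times\cos\theta$ by Eq.~\eqref{GQ}. The point $-i\omega$ is at distance $\omega\cos\theta$ from the sector $|\arg z|\leq\theta$, so $S(\omega)\leq2/(\omega\cos\theta)$. For this observable $S(\omega)/S(0)\leq\sec^2\theta/(\omega\tau_\times)$. Thus $1/\tau_\times$ is the lowest crossover frequency of the system, up to factors that depend only on $\theta$.

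\emph{The crossover law}.---
We now prove Eq.~\eqref{law}. The lower bound holds because a norm is at least a spectral radius. For the upper bound we use the fact that the real part of a triangular matrix is determined by its diagonal and its imaginary part. This idea comes from the theory of Volterra operators \cite{GK} and from Kahan's work on nearly Hermitian matrices \cite{Kahan}. We apply it to the logarithm of $G$, and we estimate the result with an entropy instead of the dimension.

Write the principal logarithm as $X=\ln G=R+iJ$, with $R$ and $J$ Hermitian. The operator $Z=e^{i\theta}G$ has $\mathrm{Im}\,Z\geq0$ and no eigenvalue in $(-\infty,0]$. From $\ln Z=\int_0^\infty[(1+s)^{-1}-(Z+s)^{-1}]ds$ we get
\begin{equation*}
J+\theta=\mathrm{Im}\ln Z=\int_0^\infty(Z+s)^{-1}(\mathrm{Im}\,Z)(Z^\dagger+s)^{-1}ds\geq0 .
\end{equation*}
The same argument for $G^\dagger$ gives $\theta-J\geq0$. Hence $\|J\|\leq\theta$, regardless of how widely the rates are spread.

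Choose an orthonormal basis in which $G$ is upper triangular. Then $X$ is upper triangular too, so
\begin{equation}
R_{jj}=\ln\tau_j,\qquad R_{jk}=i\,\mathrm{sgn}(k-j)J_{jk}\quad(j\neq k).
\end{equation}
Take a unit vector $v$. By changing the phases of the basis vectors we may assume that $v_j=\sqrt{q_j}$, where $q$ is a probability distribution. Define the Hermitian matrix $W_{jk}=i\,\mathrm{sgn}(k-j)\sqrt{q_jq_k}$. Then
\begin{align}
(v,Rv)&=\sum_jq_j\ln\tau_j+\sum_{jk}W_{jk}J_{jk}\nonumber\\
&\leq\sum_jq_j\ln\tau_j+\theta\,\|W\|_1,\label{Rv}
\end{align}
where $\|W\|_1$ is the sum of the absolute eigenvalues of $W$. We claim that
\begin{equation}\label{entropy}
\|W\|_1\leq\frac2\pi\Big(\ln8-\sum_jq_j\ln q_j\Big).
\end{equation}
This is a matrix analogue of Zygmund's $L\log L$ inequality for conjugate functions \cite{Zygmund}.

To prove the claim, discard the vanishing $q_j$ and let $m$ be the number that remain. The matrices $W\pm ivv^T$ are triangular, with diagonal entries $\pm iq_j$. The determinant $\det(\mu-W-svv^T)$ is affine in $s$, so we can average its values at $s=\pm i$. For $\mu>0$ this gives
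\begin{gather*}
\det(\mu-W)=\cos\Phi(\mu)\prod_j\sqrt{\mu^2+q_j^2},\\
\Phi(\mu)=\sum_j\arctan(q_j/\mu).
\end{gather*}
The function $\Phi$ is convex and decreases from $m\pi/2$ to $0$. Let $\mu(\varphi)$ be its inverse, extended by zero for $\varphi\geq m\pi/2$. This function is also convex, and $\mu(\varphi)\leq1/\varphi$ because $\Phi(\mu)\leq1/\mu$.

The matrix $W$ is imaginary, so its spectrum is symmetric about zero. Its positive eigenvalues are the nonzero numbers among $\mu_k=\mu((k-\frac12)\pi)$, $k\geq1$. There are $\lfloor m/2\rfloor$ of them, so each is simple, and $\|W\|_1=2\sum_k\mu_k$. The first obeys $\mu_1\leq2/\pi$. For the others, convexity bounds $\mu_k$ by the mean of $\mu(\varphi)$ over $[(k-1)\pi,k\pi]$. With $\mu_*=\mu(\pi)\leq1/\pi$, we obtain
\begin{align*}
\pi\sum_{k\geq2}\mu_k&\leq\int_\pi^\infty\mu(\varphi)d\varphi=\int_0^{\mu_*}[\Phi(\mu)-\pi]d\mu\\
&=\frac12\sum_jq_j\ln\Big(1+\frac{\mu_*^2}{q_j^2}\Big)\\
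&\leq\frac12\ln(1+\pi^{-2})-\sum_jq_j\ln q_j .
\end{align*}
Since $2+\frac12\ln(1+\pi^{-2})<2.06<\ln8$, Eq.~\eqref{entropy} follows.

If $\theta=0$, Eq.~\eqref{Rv} already gives $(v,Rv)\leq\ln\max_j\tau_j$. Otherwise we insert Eq.~\eqref{entropy} and use $2\theta/\pi=1/p$. By Jensen's inequality,
\begin{equation}
(v,Rv)\leq\frac1p\sum_jq_j\ln\frac{8\tau_j^p}{q_j}\leq\frac1p\ln\Big(8\sum_j\tau_j^p\Big).
\end{equation}
Finally, $\frac{d}{dt}\|e^{tX}v\|^2=2(e^{tX}v,Re^{tX}v)$, so $\ln\|e^X\|$ is at most the largest eigenvalue of $R$. As $e^X=G$, this proves Eq.~\eqref{law}. The relation $p=\pi/2\theta$ is the same as in the Keldysh--Lidskii theorem on the completeness of the modes of a sectorial operator \cite{GK}.

Condition \eqref{sector} implies $|\Omega_j|\cos\theta\leq\mathrm{Re}\,\Omega_j$. Together with Eqs.~\eqref{law} and \eqref{gap}, this yields
\begin{gather}
\cos\theta\leq\Omega_{min}\tau_\times\leq(8n)^{2\theta/\pi},\label{nlaw}\\
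\gamma\geq\Omega_{min}\cos^2\theta\,(8n)^{-2\theta/\pi}.\label{speedup}
\end{gather}
The second inequality limits the factor by which driving can accelerate relaxation. It may be compared with the bound of Mehta and Schulman \cite{Mehta}, which for unit jump rates reads $\gamma\geq\Omega_{min}^2/[1800(n+1-\ln\rho_{min})^2]$, where $\rho_{min}=\min_x\rho_x$. The exponent in Eq.~\eqref{speedup} is below one, and it vanishes in equilibrium. Moreover, if $|\Omega_j|\geq j^s\Omega_{min}$ with $sp>1$, the sum in Eq.~\eqref{law} converges, and $\Omega_{min}\tau_\times$ is bounded independently of $n$.

For a given observable, only the modes that appear in $C(t)$ need to be counted. To see this, restrict $L$ to the span of $a,La,L^2a,\dots$, and call the result $L_1$. Then compress $L_1$ to the span of $a,L_1^\dagger a,L_1^{\dagger2}a,\dots$, and call the result $M$. Both steps preserve Eq.~\eqref{sector} and the moments $(a,L^ka)$. The vector $a$ is cyclic for both $M$ and $M^\dagger$. The eigenvalues of $-M$ are therefore the poles of the Laplace transform of $C(t)$, counted with their orders \cite{Kailath}. The derivations of Eqs.~\eqref{law} and \eqref{plateau} apply to $M$ without change. So Eq.~\eqref{plateau} holds with $\tau_\times$ replaced by $8^{1/p}\|\tau\|_p$, where the sum runs over these poles alone.

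\emph{Initial conditions and observation time}.---
An experiment starts from some distribution, waits for a time $t_w$, and then records
\begin{equation*}
S_{obs}(\omega)=\frac1{T_{obs}}\Big\langle\Big|\int_{t_w}^{t_w+T_{obs}}\delta A(t)e^{-i\omega t}dt\Big|^2\Big\rangle ,
\end{equation*}
where $\delta A$ is measured from the stationary mean. Suppose first that the start is stationary, and put $Z=L+i\omega$. Integrating $C(t)$ against the triangular window gives
\begin{equation*}
S-S_{obs}=\frac{2}{T_{obs}}\mathrm{Re}\big((Z^\dagger)^{-1}a,(1-e^{-T_{obs}Z})Z^{-1}a\big).
\end{equation*}
By Eq.~\eqref{energy}, this is at most $2S/(\gamma T_{obs})$ in absolute value.

For a general start, let $e_x=\mathbf 1_x/\rho_x-1$. The transition probabilities satisfy
\begin{equation*}
|P_t(x,y)/\rho_y-1|=|(e_x,e^{-tL}e_y)|\leq e^{-\gamma t}/\rho_{min}.
\end{equation*}
The quantity averaged in $S_{obs}$ is nonnegative, so at $t=t_w$ this also bounds the relative change of $S_{obs}$. Now let $t_*=8^{1/p}\|\tau\|_p\sec^2\theta$, which is at least $1/\gamma$, and let $0<\epsilon<1$. If $T_{obs}\geq2t_*/\epsilon$ and $t_w\geq t_*\ln(1/\epsilon\rho_{min})$, then
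\begin{equation}\label{obs}
(1-\epsilon)^2\leq S_{obs}(\omega)/S(\omega)\leq(1+\epsilon)^2
\end{equation}
for all frequencies, observables, and initial conditions. The plateau \eqref{plateau} is then visible once $\omega_{obs}=2\pi/T_{obs}\ll1/t_*$.

\emph{Optimality of the law}.---
Fix $1<p<\infty$, $n\geq2$, and any positive numbers $\Omega_1,\dots,\Omega_n$. Put $\beta=1/p$ and $r=1/\sum_j\tau_j^p$. Consider a ladder with states $0,\dots,n$. The step $j-1\to j$ has rate $\Omega_j^p-r>0$, and every state is reset to $0$ at rate $r$. This is a variant of the winning-streak chain \cite{LevinPeres}. Call its relaxation operator $L_0$. On functions taken modulo constants, the steps act as a triangular matrix and the resets act as multiplication by $r$. The eigenvalues of $L_0$ are therefore $\Omega_j^p$.

The process we need is the subordinate \cite{Bochner} of this ladder,
\begin{equation}\label{sub}
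L=L_0^\beta=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty(1-e^{-tL_0})\frac{dt}{t^{1+\beta}}.
\end{equation}
The integral shows that $L$ describes a Markov jump process with the same $\rho$, and with a positive rate between any two states. Its relaxation frequencies are exactly the $\Omega_j$. Kato \cite{Kato} proved that $\mathrm{Re}\,L_0\geq0$ implies $|\arg(u,L_0^\beta u)|\leq\beta\pi/2$ for $0<\beta<1$. Hence $L$ obeys Eq.~\eqref{sector} with $\theta=\pi/2p$.

Let the observable be the indicator of the state $n$. Let $\Psi(s)$ be the probability of climbing the whole ladder within a time $s$ in the absence of resets. Conditioning on the time since the last reset gives
\begin{equation*}
\rho_n=\int_0^\infty re^{-rs}\Psi(s)ds=\prod_j(1-r\tau_j^p)\leq\frac1e .
\end{equation*}
In the same way, the correlation function under $L_0$ is
\begin{equation*}
C_0(t)=\rho_n\int_t^\infty re^{-rs}[1-\Psi(s)]ds .
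\end{equation*}
It is nonnegative, starts at $\rho_n(1-\rho_n)$, and has slope at least $-r\rho_n$. So $C_0(t)\geq C_0(0)(1-t/t_0)$ up to $t_0=(1-\rho_n)/r$. Using $L^{-1}=\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}e^{-tL_0}dt$, we find
\begin{equation}\label{lower}
\tau_\times\geq\frac{(a,L^{-1}a)}{\|a\|^2}\geq\frac{t_0^\beta}{\Gamma(2+\beta)}\geq\Big(\frac14\sum_j\tau_j^p\Big)^{1/p}.
\end{equation}
The last step uses $\Gamma(2+\beta)\leq2^\beta$, which follows from log-convexity, and $(1-1/e)/2>1/4$. Thus, \emph{for every list of positive relaxation frequencies, the largest crossover time compatible with the angle $\theta$ lies between $4^{-1/p}\|\tau\|_p$ and $8^{1/p}\|\tau\|_p$}.

\emph{$1/f$ noise below $\Omega_{min}$}.---
We now show that the interval between $1/\tau_\times$ and $\Omega_{min}$ can be filled with $1/f^\alpha$ noise, for any $0<\alpha<2$. Take all $\Omega_j=1$ in Eq.~\eqref{sub}, so that $r=1/n$ and $L_0=1-P$. The stochastic matrix $P$ sends $j$ to $j^+=\min(j+1,n)$ with probability $1-r$, and to $0$ with probability $r$. It is nilpotent on functions with zero mean, and $\rho_j=r(1-r)^j$ for $j<n$.

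Put $d=[1+\beta(\alpha-1)]/2$, which lies in $(0,1)$, and define $b_k$ by $(1-z)^{-d}=\sum_kb_kz^k$. These are the familiar weights of power-law pulses and fractional filters \cite{Pulses}. They are positive and decreasing, with $b_k\leq K(k+1)^{d-1}$. Here and below, $K$ denotes constants that depend only on $\alpha$ and $p$. The observable takes the value $b_j$ in the state $j<n$, and $0$ in the state $n$.

We first compute the spectrum $s(\nu)=\sum_{k\in\mathbb Z}(a,P^{|k|}a)e^{ik\nu}$ of the discrete-time chain, for $|\nu|\leq\pi$. Let $u=(1-e^{i\nu}P)^{-1}a$ and $\zeta=(1-r)e^{i\nu}$. Up to an additive constant, $u(j)$ equals $F_j=\sum_{k=0}^{n-1-j}b_{j+k}\zeta^k$, with $F_n=0$. Substituting $a=u-e^{i\nu}Pu$ gives
\begin{align}
s(\nu)&=2\,\mathrm{Re}\,(a,u)-\|a\|^2=\|u\|^2-\|Pu\|^2\nonumber\\
&=r(1-r)\sum_j\rho_j|F_0-F_{j^+}|^2,\label{snu}
\end{align}
where the last expression is the mean variance of $u$ over one step.

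Let $\eta=|1-\zeta|$, so that $\eta^2=r^2+4(1-r)\sin^2(\nu/2)$ and $|\nu|/3\leq\eta\leq2$. The partial sums of $\zeta^k$ are bounded by $2/\eta$. Summation by parts then bounds any sum $\sum_kg_k\zeta^k$ with nonnegative, nonincreasing coefficients by $2g_0/\eta$. We apply this to $F_j$, to the part of $F_j$ with $k\geq1/\eta$, and to the tail that is missing from $F_0$. The terms with $k<1/\eta$ add up to at most $K\eta^{-d}$. Therefore
\begin{gather*}
\eta^d|F_j|\leq K\min\{1,(j\eta)^{d-1}\},\\
\eta^d|F_0-(1-\zeta)^{-d}|\leq K(n\eta)^{d-1}.
\end{gather*}
For any $\epsilon>0$ the states with $j^+<\epsilon n$ have total probability at most $\epsilon$. Hence
\begin{equation*}
\sum_j\rho_j\eta^{2d}|F_{j^+}|^2\leq K[\epsilon+(\epsilon n\eta)^{2d-2}],
\end{equation*}
and the left side vanishes as $n\eta\to\infty$. It follows from Eq.~\eqref{snu} that $n|\nu|^{2d}s(\nu)\leq K$ for all $\nu$, and that
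\begin{equation}\label{slimit}
n|\nu|^{2d}s(\nu)\to1\quad\text{as }\nu\to0,\ n|\nu|\to\infty .
\end{equation}

For $\omega>0$, the function $\phi(z)=[i\omega+(1-z)^\beta]^{-1}$ is analytic in the unit disk and continuous on its closure, because $|\arg(1-z)^\beta|\leq\theta$. Its Taylor series gives $(a,\phi(P)a)=\int_{-\pi}^\pi\phi(e^{i\nu})s(\nu)d\nu/2\pi$. Since $\phi(P)=(L+i\omega)^{-1}$,
\begin{equation}
S(\omega)=\frac1\pi\int_{-\pi}^\pi s(\nu)\,\mathrm{Re}\,\frac{1}{i\omega+(1-e^{i\nu})^\beta}\,d\nu .
\end{equation}
Substitute $\nu=\omega^py$. Whenever $|\arg\psi|\leq\theta$ we have $|i\omega+\psi|^2\geq(1-\sin\theta)(\omega^2+|\psi|^2)$. The integrand of $n\omega^\alpha S(\omega)$ is thus at most $K|y|^{-2d}\min\{|y|^\beta,|y|^{-\beta}\}$, which is integrable because $|2d-1|<\beta$. Let $\omega\to0$ with $n\omega^p\to\infty$. Dominated convergence, Eq.~\eqref{slimit}, and the substitution $x=|y|^\beta$ give
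\begin{equation*}
n\omega^\alpha S(\omega)\to\frac p\pi\sum_\pm\int_0^\infty\frac{x^{1-\alpha}\cos\theta\,dx}{x^2\pm2x\sin\theta+1}.
\end{equation*}
For $|\sigma|<1$ and $0<\varphi<\pi$, the standard integral $\int_0^\infty x^\sigma dx/(x^2+2x\cos\varphi+1)$ equals $\pi\sin(\sigma\varphi)/[\sin(\pi\sigma)\sin\varphi]$, with $\sigma=0$ taken as a limit. We conclude that
\begin{equation}\label{flicker}
S(\omega)=\frac{p\cos[(\alpha-1)\theta]}{\sin(\pi\alpha/2)}\,\frac{1+o(1)}{n\,\omega^\alpha},\quad n^{-1/p}\ll\omega\ll1 .
\end{equation}

For $\alpha=1$ this is $S(\omega)\simeq p/(n\omega)$. Every relaxation frequency of the process equals $1$, yet its $1/f$ noise covers about $p^{-1}\log_{10}n$ decades \emph{below} that value. By Eqs.~\eqref{plateau} and \eqref{nlaw}, the spectrum is flat for $\omega\ll n^{-1/p}$, so the band is as wide as the crossover law permits. The construction works for every $\theta>0$, however small. Nor do the $\Omega_j$ have to be exactly equal, since at fixed $n$ the spectrum of the process \eqref{sub} depends continuously on them.

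\emph{Conclusions}.---
In a finite Markov system, the crossover from $1/f$ noise to a plateau is bounded by the $\ell^p$ norm of the relaxation times, with $p$ set by the violation of detailed balance, and this bound is attained up to the factor $32^{1/p}$. In equilibrium only the slowest mode counts, and the crossover measures $\Omega_{min}$ as proposed in Ref.~\cite{Diaz}. Under driving, many modes can act in sequence and hold a memory much longer than any one of them. A broad distribution of relaxation frequencies is then not needed for $1/f$ noise.

A mismatch between the crossover and $\Omega_{min}$ is itself informative. Suppose that a correlation function contains $n$ modes, the slowest of which decays at the rate $\Omega_{min}$. Its integrated time $S(0)/2C(0)$ is at most $\|M^{-1}\|$, so Eqs.~\eqref{law} and \eqref{affinity} give
\begin{equation}
\mathcal F\geq\pi^2\,\frac{\ln[\Omega_{min}S(0)/2C(0)]}{\ln(8n)} .
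\end{equation}
This can certify driving even when every relaxation frequency is real and the spectrum has no peak.

Our examples establish optimality at a given asymmetry $\theta$. We have not shown that the exponent \eqref{affinity} is attained at a given affinity $\mathcal F$, and we do not claim that the constants $4$ and $8$ are the best possible. Systems that never reach a steady state \cite{Aging} lie outside the present treatment.

\end{document}
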